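\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,graphicx,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calT}{\mathcal T}
\newcommand{\p}{\mathfrak p}
\newcommand{\B}{\mathrm B}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Char}{char}
\newcommand{\Conv}{\mathop{\scalebox{1.5}{\raisebox{-0.2ex}{$\ast$}}}}

\title{On local presentations and the $p$-rank of class groups}
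\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Liu's theorems on local presentations of pro-$p$ Galois groups with restricted ramification and on the $p$-rank of class groups of $p$-extensions. The only global inputs are abelian class field theory and the Hasse principle for the Brauer group. Global duality is replaced by the extension of a linear form, and no formula for the generator rank is needed. We also show that the presentation by inertia subgroups needs further relators at wildly ramified primes, and we supply them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Genus theory computes the $2$-rank of the narrow class group of a quadratic field by counting ramified primes. Liu \cite{Liu} extended this to an upper bound for all Galois $p$-extensions of $\Q$, and described the underlying Galois groups by local generators and relators. In this paper we reprove the three main theorems of \cite{Liu}.

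Fix a global field $k$, a prime number $p\neq\Char(k)$, and finite sets $S$ and $T$ of primes of $k$. For a Galois extension $K/k$, write $K_S^T(p)$ for the largest pro-$p$ extension of $K$ in which only primes above $S$ ramify and all primes above $T$ split completely, and put $G_S^T(K)(p):=\Gal(K_S^T(p)/K)$. Each defining relation of the maximal pro-$p$ Galois group of a completion $k_\p$ gives a relation in $G_S^T(k)(p)$, called a \emph{local relator} at $\p$. The first theorem says that these suffice when the dual $\B_{S\setminus T}^{S\cup T}(k,\F_p)$ of a certain Kummer group vanishes. The definitions are recalled in \S\ref{S:notation} and \S\ref{S:embedding}.

\begin{theorem}[{\cite[Thm.~1.1]{Liu}}]\label{thm:1}
Assume $\B_{S\setminus T}^{S\cup T}(k,\F_p)=0$. Let $d$ be the generator rank of $G_S^T(k)(p)$, and let $\varphi:F_d\to G_S^T(k)(p)$ be any surjection from the free pro-$p$ group of rank $d$. Then $\ker\varphi$ is the normal closure of the local relators at the primes of $S\setminus T$.
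\end{theorem}

Let $\calT_\p(K/k)$ be the inertia subgroup of $\Gal(K/k)$ at $\p$. If $\p\mid p$, let $\calT^\circ_\p(K/k)$ be any subgroup whose normal closure in the decomposition group is $\calT_\p(K/k)$. The subgroups used in \cite{Liu} are of this kind, and so is $\calT_\p(K/k)$ itself. At all other primes put $\calT^\circ_\p(K/k):=\calT_\p(K/k)$.

\begin{theorem}[{cf.\ \cite[Thm.~1.2]{Liu}}]\label{thm:2}
Let $K/k$ be a Galois subextension of $k_S^T(p)/k$, let $S'\subset S$, and put $R:=S\setminus(S'\cup T)$. Assume $G_{S'}^T(k)(p)=1$ and $\B_{S'\setminus T}^{S'\cup T}(k,\F_p)=0$. Then the natural map from the free pro-$p$ product
\[
\phi:\calF:=\Conv_{\p\in R}\calT^\circ_\p(K/k)\longrightarrow\Gal(K_{S'}^T(p)/k)
\]
is surjective. Its kernel is the normal closure of the local relators at the primes of $S\setminus T$, together with the wild relators (see \S\ref{SS:inertia}) at those primes of $R$ that are wildly ramified in $K$.
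\end{theorem}

When no prime of $R$ is wildly ramified in $K$, this is exactly Liu's statement. In the remaining case that statement omits the wild relators, and Example~\ref{ex:wild} shows that it is false without them. The rank bounds are not affected.

\begin{theorem}[{\cite[Thm.~1.3]{Liu}}]\label{thm:3}
Let $K/k$ be a Galois $p$-extension of finite degree $n$, and let $R$ be the set of nonarchimedean primes of $k$ that ramify in $K$. Suppose that either
\begin{enumerate}
\item $k=\Q$ and $C$ is the narrow class group $\Cl^+(K)$; or
\item $k=\F_q(t)$ with $p\nmid q$, the prime $\infty$ splits completely in $K$, and $C$ is the class group $\Cl(K)$ of the integral closure of $\F_q[t]$ in $K$.
\end{enumerate}
Then
\[
\dim_{\F_p}C[p]\leq(\#R-1)n+1-\sum_{\p\in R}\frac{n}{|\calT^\circ_\p(K/k)|}.
\]
\end{theorem}

Earlier bounds of this kind are due to Kl\"uners and Wang \cite{KW} for cyclic extensions of degree $p$, and to Koymans and Pagano \cite{KP} for multiquadratic fields.

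\subsection{Embedding problems and earlier proofs}

For $T=\emptyset$, Theorem~\ref{thm:1} also follows from the theorem of Koch and Shafarevich that the locally trivial classes in $H^2(G_S(k)(p),\F_p)$ embed into $\B$; see \cite[Ch.~11]{Koch} and \cite[Ch.~X, \S7]{NSW}, and see \cite{Schmidt} for an \'etale treatment with splitting conditions. That route compares a Hochschild--Serre sequence with an id\`elic or Poitou--Tate sequence, and then translates $H^2$ into relators. Liu works with embedding problems, and solves them using local Tate duality and the Poitou--Tate sequence. Theorem~\ref{thm:2} is deduced in \cite{Liu} from Theorem~\ref{thm:1}, the structure of the local Galois groups above $p$, and two applications of Shafarevich's formula for the generator rank. Theorem~\ref{thm:3} is obtained there from the pro-$p$ Kurosh subgroup theorem.

Like Liu, we follow Scholz and Reichardt \cite{Scholz,Reichardt} in solving a central embedding problem and then twisting the solution by a character. Our two global inputs also underlie the proofs just described. The simplification is that the other tools listed above can all be dropped, for three reasons.
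\begin{itemize}
\item The condition $\B=0$ says that a map of $\F_p$-vector spaces is injective. Extending one linear form along this map produces the twisting character.
\item We twist so as to match given local solutions on inertia, and not merely to remove ramification. In Theorem~\ref{thm:2} the image of the solution then contains every free factor, so it is surjective for free. Neither Theorem~\ref{thm:1} nor a count of generators is needed.
\item The bound in Theorem~\ref{thm:3} is the first Betti number of a finite graph.
\end{itemize}
Each of these has a classical model. Lemma~\ref{lem:char} is a form of the known criterion for characters with prescribed ramification (compare \cite[Ch.~V]{Gras} and \cite[Lem.~3.2]{Liu}). Over $\Q$, solutions prescribed on inertia appear in \cite[\S2.1]{Serre}, and the device goes back to Tate. The graph is the one used in the topological proof of Kurosh's theorem for discrete groups (compare \cite{Trees}).

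\subsection{Outline of the paper}

The results that we quote are stated in \S\ref{S:notation}. The local-global principle is proved in \S\ref{S:embedding}, and Theorems~\ref{thm:1} and~\ref{thm:2} are derived from it in \S\ref{S:pres}. Theorem~\ref{thm:3} is proved in \S\ref{S:rank}, independently of \S\ref{S:embedding}.

\section{Notation and preliminaries}\label{S:notation}

Subgroups of profinite groups are closed, and homomorphisms are continuous. A \emph{character} is a homomorphism to $\F_p$. We use two elementary facts about a pro-$p$ group $F$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every proper subgroup of $F$ is killed by a nonzero character of $F$. Equivalently, no proper subgroup surjects onto the Frattini quotient $F/\Phi(F)$.
\item\label{P2} If $N\subsetneq N'$ are normal subgroups of $F$, then $F$ has a normal subgroup $M$ with $N\subset M\subset N'$ such that $N'/M$ has order $p$ and is central in $F/M$.
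\end{enumerate}
Both reduce at once to finite $p$-groups.

Let $G_k$ be the absolute Galois group of $k$. For each prime $\p$, fix inertia and decomposition subgroups $\calT_\p\subset\calG_\p\subset G_k$, and let $U_\p\subset k_\p^\times$ be the unit group. For archimedean $\p$ this means $\calT_\p=\calG_\p$ and $U_\p=k_\p^\times$. A homomorphism is \emph{unramified} at $\p$ if it kills $\calT_\p$. For nonarchimedean $\p$ we have $\calG_\p=\calT_\p\rtimes\widehat\Z$, where $\widehat\Z$ is generated by a Frobenius lift $s_\p$. If moreover $\p\nmid p$, then the maximal pro-$p$ quotient of $\calG_\p$ is
\begin{equation}\label{eq:tame}
\calG_\p(p)=\langle t_\p,s_\p\mid t_\p^{\Nm(\p)}s_\p t_\p^{-1}s_\p^{-1}\rangle,
\end{equation}
where $t_\p$ generates the image of $\calT_\p$ and $\Nm(\p)$ is the order of the residue field \cite[(7.5.3)]{NSW}. Here $t_\p=1$ unless $\Nm(\p)\equiv1\bmod p$.

Let $G$ be a pro-$p$ quotient of $G_k$, and let $F\to G$ be a surjection of pro-$p$ groups. Take any presentation of $\calG_\p(p)$, using \eqref{eq:tame} where it applies. Map its generators to $G$, choose preimages in $F$, and substitute these into the defining relators. The resulting elements of $\ker(F\to G)$ are the \emph{local relators} at $\p$. By construction, if $F\to G$ factors through a quotient $E$ in which they vanish, then $\calG_\p\to G$ lifts to $E$. We fix one arbitrary choice at each prime. Our theorems then hold a fortiori if all choices are used together.

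We quote the following two theorems of class field theory.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \emph{Reciprocity and existence} \cite[\S\S5--6]{Tate}. The local Artin map identifies the characters of $\calG_\p$ with those of $k_\p^\times/k_\p^{\times p}$, and the unramified ones with those that kill $U_\p$. If a family $(\eta_\p)$ of local characters, almost all unramified, satisfies $\sum_\p\eta_\p(a)=0$ for all $a\in k^\times$, then some character of $G_k$ restricts to $\eta_\p$ on every $\calG_\p$.
\item\label{C2} \emph{The Hasse principle} \cite[(8.1.17)]{NSW}. An element of the Brauer group of a global field is zero if it is zero over every completion.
\end{enumerate}

\section{Embedding problems with prescribed ramification}\label{S:embedding}

\subsection{The condition $\B=0$}

Put
\[
W_\p:=\begin{cases}
k_\p^{\times p}&\text{if }\p\in S\setminus T,\\
k_\p^\times&\text{if }\p\in T,\\
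U_\p k_\p^{\times p}&\text{otherwise.}
\end{cases}
\]
The group $\B_{S\setminus T}^{S\cup T}(k,\F_p)$ is the Pontryagin dual of the kernel of the $\F_p$-linear map
\begin{equation}\label{eq:diag}
k^\times/k^{\times p}\longrightarrow\bigoplus_\p k_\p^\times/W_\p;
\end{equation}
see \cite[Def.~(10.7.8)]{NSW} and \cite[(3.1)]{Liu}. So it vanishes exactly when \eqref{eq:diag} is injective.

\begin{lemma}\label{lem:char}
Assume $\B_{S\setminus T}^{S\cup T}(k,\F_p)=0$. For each $\p$ let $\chi_\p$ be a character of $\calG_\p$, unramified for almost all $\p$. Then some character of $G_k$ agrees with $\chi_\p$ on $\calT_\p$ for all $\p\notin S$, and on $\calG_\p$ for all $\p\in T$.
\end{lemma}

\begin{proof}
Extend the linear form $a\mapsto\sum_\p\chi_\p(a)$ on $k^\times/k^{\times p}$ along the injection \eqref{eq:diag}. This gives characters $\lambda_\p$ of $k_\p^\times/W_\p$ with $\sum_\p(\chi_\p-\lambda_\p)(a)=0$ for all $a\in k^\times$. By the definition of $W_\p$, the character $\lambda_\p$ is unramified for $\p\notin S$ and zero for $\p\in T$. Apply \ref{C1} to the family $(\chi_\p-\lambda_\p)$.
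\end{proof}

\subsection{Embedding problems}

\begin{proposition}\label{prop:lift}
Assume $\B_{S\setminus T}^{S\cup T}(k,\F_p)=0$. Let $1\to Z\to E\to G\to1$ be a central extension of profinite groups with $|Z|=p$, and let $\alpha:G_k\to G$ be a homomorphism. For each $\p$ let $\rho_\p:\calG_\p\to E$ be a lift of $\alpha|_{\calG_\p}$, unramified for almost all $\p$. Then $\alpha$ has a lift $\rho:G_k\to E$ that agrees with $\rho_\p$ on $\calT_\p$ for all $\p\notin S$, and on $\calG_\p$ for all $\p\in T$.
\end{proposition}

\begin{proof}
Identify $Z$ with $\F_p$. The obstruction to lifting $\alpha$ is the class $c\in H^2(G_k,\F_p)$ of the pulled-back extension, and the $\rho_\p$ show that $c$ is locally trivial. For $k':=k(\mu_p)$, Kummer theory gives $H^2(G_{k'},\F_p)\simeq\Br(k')[p]$, so $c$ vanishes over $k'$ by \ref{C2}. Since $[k':k]$ is prime to $p$, we get $c=0$, and $\alpha$ has a lift $\psi$.

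Choose an open normal subgroup $O\subset E$ with $O\cap Z=1$. Both $\alpha$ and $\psi\bmod O$ are unramified almost everywhere, and hence so is $\psi$. Since $Z$ is central, the maps $\chi_\p:=\rho_\p\psi^{-1}:\calG_\p\to Z$ are characters, and almost all are unramified. Let $\eta:G_k\to Z$ be the character given by Lemma~\ref{lem:char}, and take $\rho:=\eta\psi$.
\end{proof}

\section{Pro-$p$ Galois groups and their presentations}\label{S:pres}

In both applications of Proposition~\ref{prop:lift}, $G$ is a quotient of $G_S^T(k)(p)$ and $\alpha$ is the projection. For $\p\in T$ we always take $\rho_\p=1$. For $\p\notin S\cup T$ we take any unramified lift, which exists because $\calG_\p/\calT_\p$ is $\widehat\Z$ or trivial. So only the $\rho_\p$ with $\p\in S\setminus T$ have to be supplied.

\subsection{Presentation by a free group}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $G:=G_S^T(k)(p)$, and suppose that the normal closure of the local relators is smaller than $\ker\varphi$. By \ref{P2}, $\varphi$ factors through a quotient $E$ of $F_d$ in which the local relators vanish, and for which $Z:=\ker(E\to G)$ is central of order $p$. Since $d$ is the generator rank of $G$, we have $Z\subset\Phi(E)$.

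The vanishing of the local relators gives lifts $\rho_\p$ for $\p\in S\setminus T$. The lift $\rho$ from Proposition~\ref{prop:lift} has pro-$p$ image, is unramified outside $S$, and kills $\calG_\p$ for $\p\in T$. So it factors through $G$ and splits $E\to G$. Its image is then a proper subgroup of $E$ that surjects onto $E/\Phi(E)$, contrary to \ref{P1}.
\end{proof}

\subsection{Presentation by inertia subgroups}\label{SS:inertia}

Let $K$, $S'$ and $R$ be as in the first sentence of Theorem~\ref{thm:2}, and put $L:=K_{S'}^T(p)$. By maximality $L$ is Galois over $k$, and it lies in $k_S^T(p)$. Put $G:=\Gal(L/k)$. For $\p\in R$ the extension $L/K$ is unramified above $\p$, so restriction identifies $\calT_\p(L/k)$ with $\calT_\p(K/k)$. This embeds each $\calT_\p^\circ(K/k)$ in $G$, and defines the map $\phi:\calF\to G$.

\begin{lemma}\label{lem:gen}
If $G_{S'}^T(k)(p)=1$, then $\phi$ is surjective.
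\end{lemma}

\begin{proof}
A character of $G$ that kills the image of $\phi$ is unramified at every $\p\in R$. Hence it factors through $G_{S'}^T(k)(p)$ and is zero. Now apply \ref{P1}.
\end{proof}

For $\p\in R$, the map $\calG_\p\to G$ factors through the following quotient of $\calG_\p$:
\[
D_\p:=\begin{cases}
\calT_\p(K/k)\rtimes\Z_p&\text{if $\p$ is nonarchimedean, with $\Z_p$ generated by $s_\p$,}\\
\calT_\p(K/k)&\text{if $\p$ is archimedean.}
\end{cases}
\]
Suppose that $\p\in R$ is wildly ramified in $K$, and choose $y_\p\in\calF$ above the image of $s_\p$ in $G$. By \ref{P1}, the natural map $\calT^\circ_\p(K/k)\ast\Z_p\to D_\p$ is surjective. The \emph{wild relators} at $\p$ are the elements of $\calF$ obtained from its kernel by substituting $y_\p$ for $s_\p$. They lie in $\ker\phi$. If $\calT_\p^\circ(K/k)$ is the whole inertia group, they just say that $y_\p$ conjugates this free factor as Frobenius does.

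\begin{proof}[Proof of Theorem~\ref{thm:2}]
The map $\phi$ is surjective by Lemma~\ref{lem:gen}. Suppose that the normal closure of the listed relators is smaller than $\ker\phi$. By \ref{P2}, $\phi$ factors through a quotient $\pi:\calF\to E$ that kills these relators, and for which $Z:=\ker(E\to G)$ is central of order $p$.

For $\p\in S'\setminus T$, the local relators give a lift $\rho_\p$. For $\p\in R$, we claim that $\pi|_{\calT^\circ_\p(K/k)}$ extends to a lift $D_\p\to E$ of $D_\p\to G$. This is clear if $\p$ is archimedean, or if $\p$ is nonarchimedean and unramified in $K$, since then $D_\p$ is $\calT_\p^\circ(K/k)$ or $\Z_p$ respectively. If $\p$ is wildly ramified, it holds by the definition of the wild relators. In the remaining case $\Nm(\p)\equiv1\bmod p$, and the local relator gives
\[
x^{\Nm(\p)}yx^{-1}y^{-1}=1
\]
for some $x,y\in E$ above the images of $t_\p,s_\p$. Multiplying $x$ by an element of $Z$ preserves this equation. So we may take for $x$ the image under $\pi$ of the generator $t_\p$ of the free factor $\calT_\p(K/k)$, and the claim follows. For $\p\in R$, let $\rho_\p$ be the composite $\calG_\p\to D_\p\to E$.

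Apply Proposition~\ref{prop:lift} with $S'$ in place of $S$. The resulting lift $\rho$ agrees with $\rho_\p$ on $\calT_\p$ for every $\p\notin S'$. In particular its image contains $\pi(\calT^\circ_\p(K/k))$ for every $\p\in R$, so $\rho$ is surjective. The fixed field $L'$ of $\ker\rho$ is therefore a Galois pro-$p$ extension of $k$ with $[L':L]=p$. On the other hand, $\rho$ kills $\calT_\p\cap G_K$ for $\p\notin S'$, and it kills $\calG_\p$ for $\p\in T$. So $L'/K$ is unramified outside $S'$ and splits completely above $T$. This contradicts the maximality of $L$.
\end{proof}

\begin{example}\label{ex:wild}
The wild relators cannot be omitted. Take $k=\Q$, $p=3$, $S=\{3,19\}$ and $S'=T=\emptyset$. The hypotheses of Theorem~\ref{thm:2} hold, because $\Z$ is a principal ideal domain whose units are cubes. Let $K_9$ and $K_{19}$ be the cyclic cubic fields of conductors $9$ and $19$, and let $K$ be one of the two other cubic subfields of $K_9K_{19}$. Then $\calF=C_3\ast C_3$, and $K_9K_{19}/K$ is unramified. Hence $\Gal(K_9K_{19}/\Q)$ is the Frattini quotient of $G$.

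The prime $3$ ramifies in $K_9$, and it is inert in $K_{19}$ because $3$ is not a cube modulo $19$. By \ref{P1}, its decomposition group is all of $G$. Its inertia group is thus normal of order $3$, hence central, and so $G=C_3\times C_3$. The prime $19$ splits in $K_9$, so its decomposition group in $G$ has order $3$.

Now $\phi$ factors through a surjection onto the nonabelian group $H$ of order $27$ and exponent $3$. The preimage in $H$ of the decomposition group at $19$ is abelian, so $x^{19}yx^{-1}y^{-1}$ vanishes in $H$ for every choice of the lifts $x$ and $y$. The group $\calG_3(3)$ is free \cite[(7.5.11)]{NSW} and contributes no relator. Thus the quotient of $\calF$ by the local relators alone is nonabelian, and is not $G$.

This contradicts the wild case of \cite[Thm.~1.2, Thm.~4.3(2), Cor.~4.4]{Liu}. The Claim in the proof of \cite[Thm.~4.3]{Liu} identifies the image of the inertia group with that of $\calT_\p^\circ$, whereas it is only the normal closure of the latter in the decomposition group.
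\end{example}

\section{Generator rank and class groups}\label{S:rank}

\begin{lemma}\label{lem:graph}
Let $G$ be a finite group generated by subgroups $H_1,\dots,H_r$, and let $N$ be a normal subgroup of index $n$ that meets every $H_i$ trivially. Then $N$ can be generated by $(r-1)n+1-\sum_i n/|H_i|$ elements.
\end{lemma}

\begin{proof}
Let $X$ be the graph with vertex set $G\sqcup G/H_1\sqcup\dots\sqcup G/H_r$ and with an edge from $g$ to $gH_i$ for each $g$ and $i$. It is connected because the $H_i$ generate $G$. The group $N$ acts freely on $X$ by left multiplication, because it meets every conjugate of $H_i$ trivially. So $N$ is a quotient of the fundamental group of the graph $N\backslash X$. This graph has $e=rn$ edges and $v=n+\sum_i n/|H_i|$ vertices, and its fundamental group is free of rank $e-v+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $(S',T)=(\{\infty\},\emptyset)$ in case (1) and $(S',T)=(\emptyset,\{\infty\})$ in case (2), and put $S:=R\cup S'$. Let $M$ be the maximal abelian extension of $K$ inside $K_{S'}^T(p)$. It is Galois over $k$, and class field theory identifies $\Gal(M/K)$ with the $p$-part of the finite group $C$ (see \cite{Rosen} for case (2)). The same identification over $k$ shows that $G_{S'}^T(k)(p)$ has trivial abelianization, and so is trivial.

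By Lemma~\ref{lem:gen}, $\Gal(M/k)$ is generated by copies of the groups $\calT_\p^\circ(K/k)$ for $\p\in R$, each of which injects into $\Gal(K/k)$. Apply Lemma~\ref{lem:graph} to $\Gal(M/k)$ and its normal subgroup $\Gal(M/K)$, whose generator rank is $\dim_{\F_p}C[p]$.
\end{proof}

\end{document}
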